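\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Dslash{{D\mkern-11.5mu/\,}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}
\newcommand\negl{\mathrm{negl}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The Yang--Mills action as a variational limit of the spectral action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boeijink and van Suijlekom derived the Einstein--Yang--Mills action from the spectral triple of an algebra bundle, as an asymptotic expansion for one fixed smooth connection. We replace this expansion by estimates that are uniform in the connection and in the bundle. They imply that, on every compact spin four-manifold and for cut-off functions that are positive superpositions of Gaussians, the gauge part of the spectral action $\Gamma$-converges to the Yang--Mills action. The connections are only required to have bounded energy, and they may bubble at any rate relative to the cut-off. The main tool is a sharp paramagnetic inequality, obtained from the index theorem: no gauge field can lower the partition function of a spinor in a harmonic well. As an application, we recover instantons as limits of constrained minimizers of the spectral action.
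\end{abstract}

\maketitle

\section{Introduction}
The spectral action principle of Chamseddine and Connes \cite{CC} obtains the dynamics of gauge fields from the eigenvalues of a Dirac operator. Boeijink and van Suijlekom \cite{BvS} applied it to an arbitrary $PSU(N)$-principal bundle over a compact spin four-manifold. They showed that the spectral action has an expansion in the cut-off $\Lambda$ whose gauge-dependent part starts with the Yang--Mills action. Their construction was later extended to general almost-commutative manifolds by \'Ca\'ci\'c \cite{Cacic} and by Boeijink and van den Dungen \cite{BvdD}.

In such expansions the connection is smooth, and it is kept fixed as $\Lambda\to\infty$. An action functional, however, is meant to be minimized, and a minimizer will depend on $\Lambda$. It may oscillate or concentrate on scales of order $\Lambda^{-1}$ or smaller, where the expansion says nothing. The expansion does not even tell us whether such fields could make the gauge part of the spectral action negative.

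The aim of this paper is to settle these questions for fields of bounded energy. Let $S_\Lambda(A)$ be the spectral action with cut-off function $f$, minus its gravitational part. Our main result, Theorem \ref{thm:main}, contains the inequality
\begin{equation*}
S_\Lambda(A)\ \geq\ \frac{f(0)}{24\pi^2}\big(2(F_A,\omega)-\|\omega\|^2\big)-C\Lambda^{-1/20}\big(1+\|F_A\|^2\big)\big(1+\|\omega\|^2+\|\nabla_A\omega\|^2\big).
\end{equation*}
Here $A$ is any connection, $\omega$ is any test two-form, and all norms are $L^2$-norms. The supremum of the first term over $\omega$ is the Yang--Mills term of \cite{BvS}, and no derivative of the curvature enters the error. The choice $\omega=0$ gives asymptotic positivity. For $\omega=F_A$ we also prove the matching upper bound, which contains the limit found in \cite{BvS}. Together, the two bounds show that $S_\Lambda$ $\Gamma$-converges to the Yang--Mills action, with bubbling allowed. Our one additional assumption is that $f$ is a \emph{positive} superposition of Gaussians.

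The closest results that we know of are the following. Iochum, Levy and Vassilevich \cite{ILV} computed the spectral action on flat space for all momenta, but only to second order in the curvature. Smith and Zworski \cite{SZ} and Smith \cite{Smith} determined how heat trace asymptotics depend on the regularity of a fixed scalar potential. These results do not cover a concentrating gauge field, which is not a small perturbation.

We handle such fields by a paramagnetic inequality, valid for gauge fields of any strength. Paramagnetic inequalities for spinors were proposed by Hogreve, Schrader and Seiler \cite{HSS}. They hold in various asymptotic regimes, but fail when general scalar potentials are allowed \cite{AS,Erdos}. We prove one for the harmonic potential, and deduce one for zero potential. The idea of bounding Dirac eigenvalues independently of the gauge field by means of an index is due to Vafa and Witten \cite{VW}; see also \cite{Moscovici}, and \cite{Herzlich} for a sharp bound on the first eigenvalue of the sphere. We combine it with the H\"older estimate familiar from the JLO cocycle \cite{JLO,GS}. The observation that is new here, as far as we know, is that for the Bott--Dirac operator this estimate gives the sharp constant for the whole heat trace.

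After some preliminaries, we prove the paramagnetic inequality in Section \ref{sect:para}. In Section \ref{sect:ym} we write the spectral action as an average over harmonic wells, estimate each well, and derive the main theorem and its variational consequences. The concluding section discusses what remains open, in particular the relation with the topological spectral action of \cite{BvS}.

\section{Preliminaries}
\subsection{The spectral action of an algebra bundle}
Throughout, $(M,g)$ is a compact Riemannian spin four-manifold without boundary, with spinor bundle $S$, chirality $\gamma$ and Dirac operator $\Dslash$. Let $E$ be a hermitian vector bundle of rank $r$ with a smooth unitary connection $A$. We write $D_A=i\gamma^\mu\nabla_\mu$ for the Dirac operator on $S\otimes E$, and $F=F_A$ for the curvature of $A$. For two-forms with values in $\mathfrak{u}(E)$ we set
\begin{equation*}
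\langle\omega,\omega'\rangle=-\sum_{\mu,\nu}\tr\omega_{\mu\nu}\omega'_{\mu\nu},\qquad(\omega,\omega')=\int_M\langle\omega,\omega'\rangle,\qquad\|\omega\|_A^2=\|\omega\|^2+\|\nabla_A\omega\|^2,
\end{equation*}
where components refer to an orthonormal frame and $\|\cdot\|$ is the $L^2$-norm. We call $\|F\|^2$ the \emph{energy} of $A$.

\begin{example*}
\end{example*}
The case treated in \cite{BvS} is $E=\mathcal{B}=P\times_{PSU(N)}M_N(\C)$ and $r=N^2$, where $P$ is a principal $PSU(N)$-bundle. The inner fluctuations of the spectral triple $(\Gamma(M,\mathcal B),L^2(M,\mathcal B\otimes S),D_{\mathcal B})$ are then the operators $D_A$ with $A$ a connection on $P$. Our results apply equally to any compact gauge group in any unitary representation.

We fix a cut-off function
\begin{equation}
\label{eq:f}
f(x)=\int_0^\infty e^{-sx^2}\,d\nu(s),\qquad \nu\geq0,\quad \nu\ne0,\quad\int_0^\infty(s^{-2}+s)\,d\nu(s)<\infty.
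\end{equation}
Examples are $e^{-x^2}$ and $(1+x^2)^{-p}$ with $p>2$.

\begin{dfn}
The \emph{gauge parts} of the heat trace and of the spectral action are
\begin{align*}
R_t(A)&=\Tr e^{-tD_A^2}-r\Tr e^{-t\Dslash^2},\\
S_\Lambda(A)&=\Tr f(D_A/\Lambda)-r\Tr f(\Dslash/\Lambda)=\int_0^\infty R_{s/\Lambda^2}(A)\,d\nu(s).
\end{align*}
\end{dfn}

The subtracted term is independent of $A$, and its expansion in $\Lambda$ is the gravitational action found in \cite{BvS}. The Yang--Mills term of \cite[Section 4]{BvS} then takes the form
\begin{equation}
\label{eq:classical}
\lim_{\Lambda\to\infty}S_\Lambda(A)=\frac{f(0)}{24\pi^2}\|F_A\|^2\qquad\text{for each fixed smooth }A.
\end{equation}

\subsection{Gauge fixing}
We use the following scale-invariant form of Uhlenbeck's theorem.

\begin{thm}[{\cite[Section 2]{Uhlenbeck}}]
\label{thm:uhl}
There are $\eta_0,C>0$, depending only on $r$, with the following property. Every smooth unitary connection of rank $r$ on a closed Euclidean ball in $\R^4$ with $\|F\|^2\leq\eta_0$ has a gauge in which its connection form $a$ is smooth, coclosed, has zero normal component on the boundary, and satisfies
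\begin{equation*}
\|a\|_{L^4}+\|\nabla a\|_{L^2}\leq C\|F\|.
\end{equation*}
Moreover, $\|u\|_{L^4}\leq C\|du\|_{L^2}$ for every coclosed one-form $u$ on the ball with zero normal component on the boundary.
\end{thm}

\subsection{Heat traces}
For an operator $H$ of Laplace type and an open set $\Omega$, we denote by $H_\Omega$ the Dirichlet realization on $\Omega$. The trace norm is $\|\cdot\|_1$. Our first lemma is the usual consequence of finite propagation speed (\textit{cf}.\ \cite{CGT}).

\begin{lem}
\label{lem:local}
Let $H\geq0$ be a self-adjoint operator of Laplace type with continuous potential, on a compact manifold or on $\R^4$. Let $K\geq1$, and put $\delta_\ell=K^{-\ell}\Tr(1+H)^{-5}$. For each $\ell$ there is an absolute constant $C_\ell$ such that the following hold.
\begin{enumerate}
\item If $\chi$ is the indicator function of a set at distance at least $K$ from the complement of $\Omega$, then $\|(e^{-H}-e^{-H_\Omega})\chi\|_1\leq C_\ell\delta_\ell$.
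\item If $L\geq2K$ and $H\geq K^2/2$ on sections supported outside the ball $B(y,L)$, then
\begin{equation*}
0\leq\Tr e^{-H}-\Tr e^{-H_{B(y,2L)}}\leq C_\ell\delta_\ell.
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
Insert a smooth cut-off to $|s|\leq K/2$, equal to $1$ for $|s|\leq K/4$, in the formula $e^{-\lambda^2}=(4\pi)^{-1/2}\int e^{-s^2/4}\cos(s\lambda)\,ds$. This gives $e^{-\lambda^2}=f_1(\lambda)+f_2(\lambda)$ with $|f_2(\lambda)|\leq C_\ell K^{-\ell}(1+\lambda^2)^{-5}$. Finite propagation speed gives $f_1(\sqrt H)\chi=f_1(\sqrt{H_\Omega})\chi$. By min-max, $\Tr(1+H_\Omega)^{-5}\leq\Tr(1+H)^{-5}$. This proves (1).

The first inequality in (2) is min-max. For the second, let $\chi$ be the indicator function of $B(y,3L/2)$. The difference of the traces is at most
\begin{equation*}
\Tr\chi\big(e^{-H}-e^{-H_{B(y,2L)}}\big)+\Tr(1-\chi)e^{-H}.
\end{equation*}
The first term is bounded by (1). In the second, (1) allows us to replace $H$ by its Dirichlet realization on the exterior of $B(y,L)$. That operator has its spectrum in $[K^2/2,\infty)$, so its heat trace is at most $C_\ell\delta_\ell$.
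\end{proof}

Next we consider perturbations of $T=1-\Delta+V$, acting on $\C^4\otimes\C^r$-valued functions, in one of two situations. In the first, $T$ has Dirichlet conditions on a ball of radius $\varrho\geq1$ in $\R^4$, and $V=0$ or $V=\eps^2|x|^2$. In the second, $T$ acts on all of $\R^4$, $V=\eps^2|x|^2$ with $0<\eps\leq1$, and we put $\varrho=1/\eps$. In both cases $\Tr T^{-5}\leq C\varrho^4$. For a sesquilinear form $p$ on the form domain of $T$, let $\|p\|_T=\|T^{-1/2}pT^{-1/2}\|$.

\begin{lem}
\label{lem:holo}
On the ball $\|p\|_T<1/4$, the map $p\mapsto e^{-(T+p)}$ is holomorphic in trace norm and bounded by $C\varrho^4$.
\end{lem}
\begin{proof}
On the rays $\arg z=\pm\pi/3$ we have $\|(1-zT^{-1})^{-1}\|\leq2/\sqrt3$. Hence
\begin{equation*}
(T+p-z)^{-1}=T^{-1/2}\big(1-zT^{-1}+T^{-1/2}pT^{-1/2}\big)^{-1}T^{-1/2}
\end{equation*}
is holomorphic in $p$, with Schatten $5$-norm at most $2(\Tr T^{-5})^{1/5}$. Up to a constant, $e^{-(T+p)}$ is the integral of $e^{-z}(T+p-z)^{-5}$ along these rays.
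\end{proof}

For a $\mathfrak{u}(r)$-valued one-form $a$, write $D_a$ for the Dirac operator of $d+a$, and let $\tn a$ be the operator norm of $|a|T^{-1/2}$. Then
\begin{equation}
\label{eq:tn}
\tn a\leq C\|a\|_{L^4},\qquad\text{and}\qquad\tn a\leq\eps^{-1}\sup_x\frac{|a(x)|}{|x|}\quad\text{if }V=\eps^2|x|^2,
\end{equation}
the first by Sobolev's inequality. The form $D_{\theta a}^2-D_0^2$ is a polynomial in $\theta$, which we extend to $\theta\in\C$. Its norm is at most $C|\theta|\tn a$ when $|\theta|\tn a\leq1$.

\begin{lem}
\label{lem:linear}
For any metric, any real bounded function $\chi$ and any real scalar potential $U$, the function $\theta\mapsto\Tr\chi\exp(-(D_{\theta a}^2+U)_\Omega)$ has derivative zero at $\theta=0$.
\end{lem}
\begin{proof}
The unperturbed operator acts trivially on $\C^r$, so the derivative depends only on $\tr a$. We may therefore take $r=1$. Charge conjugation is anti-unitary, commutes with $\chi$ and $U$, and conjugates $D_{\theta a}$ into $D_{-\theta a}$ for real $\theta$. So the function is even.
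\end{proof}

\section{Paramagnetism and the index theorem}
\label{sect:para}
\subsection{An estimate for supertraces}
Let $d$ be even. Let $\tau_1,\dots,\tau_d$ be anticommuting hermitian involutions of $\Sigma=\C^{2^{d/2}}$, with grading $\tau$ and $\Sigma=\Sigma^+\oplus\Sigma^-$. We write $\tau(x)=\sum_\mu x^\mu\tau_\mu$.

\begin{lem}
\label{lem:holder}
Let $H$ be self-adjoint with $e^{-H}$ of trace class. Let $\gamma$ be unitary, and let $\beta^1,\dots,\beta^d$ be self-adjoint operators of norm at most $\lambda$. Then, for $\eps>0$,
\begin{equation*}
\Big|\Tr(\gamma\otimes\tau)\exp\Big(-H\otimes1-\eps\sum_\mu\beta^\mu\otimes\tau_\mu\Big)\Big|\leq2^{d/2}\sinh^d(\lambda\eps)\,\Tr e^{-H}.
\end{equation*}
\end{lem}
\begin{proof}
The Dyson series of the trace is
\begin{equation*}
\sum_{n\geq0}(-\eps)^n\sum_{\mu_1,\dots,\mu_n}\tr(\tau\tau_{\mu_1}\cdots\tau_{\mu_n})\int_{\Delta_n}\Tr\big(\gamma e^{-s_0H}\beta^{\mu_1}e^{-s_1H}\cdots\beta^{\mu_n}e^{-s_nH}\big)\,ds,
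\end{equation*}
where the simplex $\Delta_n=\{s_j\geq0,\ \sum s_j=1\}$ has volume $1/n!$. H\"older's inequality with exponents $1/s_j$ bounds the integrand by $\lambda^n\Tr e^{-H}$. The trace over $\Sigma$ vanishes unless each of the $d$ indices occurs an odd number of times, in which case it has modulus $2^{d/2}$. The exponential generating function counting such words is $\sinh^d$.
\end{proof}

\subsection{The paramagnetic inequality}
We apply this to the Bott--Dirac operator on $\R^d$. Put $\beta^\mu=-i\gamma\gamma^\mu$; these are again anticommuting hermitian involutions.

\begin{thm}
\label{thm:para}
Let $d$ be even, and let $A$ be a smooth $\mathfrak{u}(r)$-valued one-form on $\R^d$ of at most linear growth. Then, for all $t,\eps>0$,
\begin{equation*}
\Tr e^{-t(D_A^2+\eps^2|x|^2)}\ \geq\ \Tr e^{-t(D_0^2+\eps^2|x|^2)}=\frac{2^{d/2}\,r}{(2\sinh t\eps)^d}.
\end{equation*}
\end{thm}
\begin{proof}
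By scaling we may take $t=1$. For $s\in[0,1]$, the operator $\cD_s=D_{sA}\otimes1+\eps\gamma\otimes\tau(x)$ is odd for the grading $\gamma\otimes\tau$, and
\begin{equation*}
\cD_s^2=(D_{sA}^2+\eps^2|x|^2)\otimes1+\eps\sum_\mu\beta^\mu\otimes\tau_\mu.
\end{equation*}
The last term is bounded, so the graph norm of $\cD_s$ controls $\||x|\psi\|$ and hence $\||A|\psi\|$. It is therefore equivalent to $\|\nabla\psi\|+\||x|\psi\|+\|\psi\|$, uniformly in $s$. Applying the Kato--Rellich theorem in finitely many steps, we find that all $\cD_s$ are self-adjoint on the domain of $\cD_0$. They form a continuous family of Fredholm operators, and $e^{-\cD_s^2}$ is of trace class.

The $\beta^\mu\otimes\tau_\mu$ are commuting involutions whose non-trivial products are traceless. Their joint eigenspaces in $\C^{2^{d/2}}\otimes\Sigma$ are thus one-dimensional. So the kernel of $\cD_0$ is $e^{-\eps|x|^2/2}v\otimes\C^r$, where $v$ is the joint eigenvector with all eigenvalues $-1$. The vector $v$ is homogeneous, so $\cD_0$, and hence $\cD_1$, has index $\pm r$. The McKean--Singer formula and Lemma \ref{lem:holder} now give
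\begin{equation*}
r=\big|\Tr(\gamma\otimes\tau)e^{-\cD_1^2}\big|\leq2^{d/2}\sinh^d(\eps)\,\Tr e^{-(D_A^2+\eps^2|x|^2)}.
\end{equation*}
For $A=0$ this is an equality, because the one-dimensional oscillator has heat trace $(2\sinh\eps)^{-1}$.
\end{proof}

\begin{cor}
\label{cor:para}
If $A$ is smooth and compactly supported, then $\Tr\big(e^{-tD_A^2}-e^{-tD_0^2}\big)\geq0$ for all $t>0$.
\end{cor}
\begin{proof}
For $\eps\geq0$ put $H_\theta=D_{\theta A}^2+\eps^2|x|^2$. Duhamel's formula gives
\begin{equation*}
\Tr\big(e^{-tH_1}-e^{-tH_0}\big)=-t\int_0^1\Tr\big(\dot H_\theta e^{-tH_\theta}\big)\,d\theta.
\end{equation*}
Here $\dot H_\theta$ is a first-order operator with compactly supported coefficients that do not depend on $\eps$. By the Feynman--Kac formula, the heat kernels of $H_\theta$ are locally bounded, uniformly in $\theta$ and $\eps$, and converge pointwise as $\eps\to0$. By interior parabolic estimates, the same holds for their derivatives. So we may let $\eps\to0$ in Theorem \ref{thm:para}.
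\end{proof}

\subsection{The second variation}
We return to $d=4$, and put $Z(a)=\Tr e^{-(D_a^2+\eps^2|x|^2)}$ with $0<\eps\leq1$. A constant $\mathfrak{u}(r)$-valued two-form $\sigma$ has the potential $b_\sigma=\frac12x^\mu\sigma_{\mu\nu}dx^\nu$. This satisfies $db_\sigma=\sigma$, is coclosed, and has zero radial component. Let $\mathcal{V}$ be the space of one-forms that are the sum of some $b_\sigma$ and a smooth compactly supported form.

\begin{prp}
\label{prp:Q}
There is a non-negative quadratic form $Q$ on $\mathcal{V}$ such that
\begin{equation*}
Q(a)\leq C\eps^{-4}\tn a^2,\qquad|Z(a)-Z(0)-Q(a)|\leq C\eps^{-4}\tn a^3,
\end{equation*}
the latter for $\tn a$ below a constant that depends only on $r$. The associated bilinear form satisfies
\begin{equation}
\label{eq:Qab}
Q(a,b_\sigma)=\int_{\R^4}w\,\langle da,\sigma\rangle,\qquad w(x)=w_0e^{-m|x|^2},
\end{equation}
where $m=\eps\tanh\eps$ and $w_0=\frac1{24\pi^2}+O(\eps^2)$.
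\end{prp}
\begin{proof}
Let $Q(a)$ be the coefficient of $\theta^2$ in $Z(\theta a)$. The bounds follow from Lemmas \ref{lem:holo} and \ref{lem:linear} by Cauchy's estimates. Theorem \ref{thm:para} gives $Q\geq0$.

Write $D_a^2+\eps^2|x|^2=H_0+H_1(a)+H_2(a)$, where $H_0=-\Delta+\eps^2|x|^2$ and
\begin{equation*}
H_1(a)=-(a_\mu\partial_\mu+\partial_\mu a_\mu)-\tfrac12\gamma^\mu\gamma^\nu(da)_{\mu\nu},\qquad H_2(a)=-\gamma^\mu\gamma^\nu a_\mu a_\nu.
\end{equation*}
Then
\begin{equation*}
Q(a)=-\Tr H_2(a)e^{-H_0}+\frac12\int_0^1\Tr H_1(a)e^{-sH_0}H_1(a)e^{-(1-s)H_0}\,ds.
\end{equation*}
With $\alpha=\eps/\sinh2\eps$, Mehler's formula for the kernel of $e^{-H_0}$ reads
\begin{equation*}
\kappa(x,x')=\Big(\frac\alpha{2\pi}\Big)^2\exp\Big(-\frac\alpha2\big((|x|^2+|x'|^2)\cosh2\eps-2x\cdot x'\big)\Big),\qquad\kappa(x,x)=\Big(\frac\alpha{2\pi}\Big)^2e^{-m|x|^2}.
\end{equation*}
For $b=b_\sigma$, the operator $H_1(b)=-2b_\nu\partial_\nu-\frac12\gamma^\mu\gamma^\nu\sigma_{\mu\nu}$ is built from rotation generators and constant matrices, so it commutes with $H_0$. Hence
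\begin{equation*}
2Q(a,b)=8\int\tr(a_\mu b_\mu)\,\kappa(x,x)\,dx+\Tr H_1(a)H_1(b)e^{-H_0}.
\end{equation*}
In the last trace, the two spin terms contribute $2\int\langle da,\sigma\rangle\kappa(x,x)\,dx$, and the mixed terms have zero spinor trace. The operator $2b_\nu\partial_\nu e^{-H_0}$ has kernel $u(x,x')=\alpha\,x^\mu\sigma_{\mu\nu}x'^\nu\kappa(x,x')$. On the diagonal, $(\partial_{x^\mu}-\partial_{x'^\mu})u=-4\alpha b_\mu\kappa$. So the two first-order terms contribute $-16\alpha\int\tr(a_\mu b_\mu)\kappa(x,x)\,dx$. Finally, integration by parts gives
\begin{equation*}
\int\langle da,\sigma\rangle\,\kappa(x,x)\,dx=-8m\int\tr(a_\mu b_\mu)\,\kappa(x,x)\,dx.
\end{equation*}
Adding up, we obtain \eqref{eq:Qab} with
\begin{equation*}
w_0=\Big(1-\frac{1-2\alpha}{2m}\Big)\Big(\frac\alpha{2\pi}\Big)^2=\frac23\cdot\frac1{16\pi^2}+O(\eps^2).\qedhere
\end{equation*}
\end{proof}

\section{Yang--Mills theory as a variational limit}
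\label{sect:ym}
We now estimate $R_t(A)$ on $M$. Constants depend only on $(M,g)$ and $r$, and in Section \ref{ssct:action} also on $f$. Until that subsection we assume $t\leq t_0$ for a sufficiently small constant $t_0$, and we work with the metric $g/t$. The heat time then becomes $1$. We introduce the scales
\begin{equation*}
K=t^{-1/400},\qquad\eps=K^{-20},\qquad L=K/\eps=K^{21},\qquad h=\sqrt t=K^{-200}.
\end{equation*}
The $L^2$-norm of a two-form is unchanged by the rescaling. The norm $\|\omega\|_A$ will always refer to the original metric.

We write $\negl$ for a quantity that is $O\big(K^{-\ell}(1+\|F\|^2)\big)$ for every $\ell$, and call it \emph{negligible}. Since $\vol M=O(K^{800})$, the integral over $M$ of a negligible quantity is negligible.

The rescaled metric has curvature $O(h^2)$. On a ball of radius $\varrho\in[1,4L]$ we use normal coordinates and a radially parallel spin frame, and we identify $L^2$-spaces through the factor $(\det g)^{1/4}$. The coefficients of $\Dslash$ then differ from the Euclidean ones by $O(h^2\varrho^2)$. Consequently, for $|\theta|\tn a\leq1$,
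\begin{equation}
\label{eq:metric}
\text{the curved and the Euclidean forms }D_{\theta a}^2\text{ differ by a form }p\text{ with }\|p\|_T\leq Ch^2\varrho^2.
\end{equation}
Theorem \ref{thm:uhl} will be applied to the Euclidean metric of these coordinates.

\subsection{From the heat trace to harmonic wells}
We start with a bound of Cwikel--Lieb--Rozenblum type. The argument is due to Rumin \cite{Rumin} and Frank \cite{Frank}, and we include it for completeness.

\begin{lem}
\label{lem:clr}
For every open set $\Omega\subseteq M$,
\begin{equation*}
\Tr e^{-(D_A^2)_\Omega}\leq C\Tr\big(1+(D_A^2)_\Omega\big)^{-5}\leq C'\Big(\vol\Omega+\int_\Omega|F|^2\Big).
\end{equation*}
\end{lem}
\begin{proof}
Let $X=1+\nabla^*\nabla$ on $S\otimes E$, with spectral projections $\Pi_\mu=1_{[0,\mu]}(X)$. The heat kernel of $\nabla^*\nabla$ is dominated by the scalar one \cite{HSU}, so $\tr e^{-sX}(x,x)\leq Cs^{-2}$ for all $s>0$. It follows that $\tr\Pi_\mu(x,x)\leq C\mu^2$, and then that $\tr(X^{-1}\Pi_\mu)(x,x)\leq C_1\mu$.

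Let $\psi_1,\dots,\psi_n$ be a basis of the spectral subspace of $(D_A^2)_\Omega$ for $[0,\lambda]$, orthonormal for the form of $X$. Put $\rho=\sum_j|\psi_j|^2$. Bessel's inequality gives $\sum_j|\Pi_\mu\psi_j(x)|^2\leq C_1\mu$, so
\begin{equation*}
n=\int_0^\infty\sum_j\|(1-\Pi_\mu)\psi_j\|^2\,d\mu\geq\int_M\int_0^\infty\big(\sqrt\rho-\sqrt{C_1\mu}\big)_+^2\,d\mu=\frac1{6C_1}\int_M\rho^2.
\end{equation*}
On the other hand, the Lichnerowicz formula gives $n\leq C\int_\Omega(1+\lambda+|F|)\rho$. By Cauchy--Schwarz, $n\leq C\int_\Omega(1+\lambda+|F|)^2$. The lemma follows by integration over $\lambda$.
\end{proof}

In particular, the errors in Lemma \ref{lem:local} are negligible for $H=D_A^2+U$ whenever $U\geq0$. The next lemma bounds the local effect of the gauge field by its local energy, without any smallness assumption.

\begin{lem}
\label{lem:cell}
Let $\Omega$ be a ball of radius $2K$, let $\chi$ be the indicator function of a subset of $\Omega$, and let $e=\int_\Omega|F|^2$. For a potential $U$ put
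\begin{equation*}
\delta(U)=\Tr\chi e^{-(D_A^2+U)_\Omega}-r\Tr\chi e^{-(\Dslash^2+U)_\Omega}.
\end{equation*}
If $U$ is real and $\|U\|_\infty\leq1/40$, then
\begin{equation*}
|\delta(0)|\leq CK^4e,\qquad|\delta(U)-\delta(0)|\leq CK^4e\,\|U\|_\infty.
\end{equation*}
\end{lem}
\begin{proof}
Let $U_0$ be real with $\|U_0\|_\infty\leq1/20$. By Schwarz's lemma, it suffices to bound the holomorphic function $z\mapsto\delta(zU_0)$ by $CK^4e$ for $|z|\leq1$. Fix a small constant $\eta_1>0$.

Suppose that $e\geq\eta_1$. The Dyson series and H\"older's inequality give $\|e^{-(H+zU_0)}\|_1\leq2\Tr e^{-H}$ for self-adjoint $H$. Lemma \ref{lem:clr} then yields $|\delta(zU_0)|\leq C(K^4+e)\leq C'K^4e$.

Suppose that $e<\eta_1$. Choose the gauge of Theorem \ref{thm:uhl}, so that $\|a\|_{L^4}\leq C\sqrt e$. By Lemma \ref{lem:holo} and \eqref{eq:metric}, the function
\begin{equation*}
G(\theta)=\Tr\chi\exp\big(-(D_{\theta a}^2+zU_0)_\Omega\big)
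\end{equation*}
is holomorphic and bounded by $CK^4$ on a disc $|\theta|\leq c/\sqrt e$. Lemma \ref{lem:linear} gives $G'(0)=0$ for real $z$, and hence for all $z$. By Schwarz's lemma, $|\delta(zU_0)|=|G(1)-G(0)|\leq CK^4e$.
\end{proof}

For $y\in M$ we define the well $V_y(x)=\eps^2d(x,y)^2$, and
\begin{equation*}
R^y=\Tr e^{-(D_A^2+V_y)}-r\Tr e^{-(\Dslash^2+V_y)}.
\end{equation*}

\begin{prp}
\label{prp:average}
We have $|R_t(A)|\leq CK^8(1+\|F\|^2)$ and
\begin{equation*}
R_t(A)=\frac{\eps^4}{\pi^2}\int_MR^y\,dy+O\big(K^{-10}(1+\|F\|^2)\big).
\end{equation*}
\end{prp}
\begin{proof}
Choose a maximal $1$-separated set $\{x_j\}$. Partition $M$ into Borel sets contained in the balls $B(x_j,1)$, with indicator functions $\chi_j$. Let $\delta_j$ and $e_j$ be the quantities of Lemma \ref{lem:cell} for $\chi_j$ and $\Omega_j=B(x_j,2K)$. Each point lies in at most $CK^4$ of these balls, so $\sum_je_j\leq CK^4\|F\|^2$. By Lemma \ref{lem:local}(1),
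\begin{equation*}
R_t(A)=\sum_j\delta_j(0)+\negl,\qquad R^y=\sum_j\delta_j(V_y)+\negl.
\end{equation*}
Since $\sum_j|\delta_j(0)|\leq CK^8\|F\|^2$, the first claim follows. For the second we show that
\begin{equation}
\label{eq:freeze}
\delta_j(V_y)=e^{-V_y(x_j)}\big(\delta_j(0)+O(K^{-14}e_j)\big)+\negl.
\end{equation}
If $d(x_j,y)\leq L$, then $|V_y-V_y(x_j)|\leq C\eps^2KL=CK^{-18}$ on $\Omega_j$, and \eqref{eq:freeze} follows from Lemma \ref{lem:cell}. Otherwise $V_y\geq K^2/4$ on $\Omega_j$, and both sides are negligible by Lemma \ref{lem:clr}. Now sum \eqref{eq:freeze} over $j$, integrate over $y$, and use
\begin{equation*}
\frac{\eps^4}{\pi^2}\int_Me^{-V_y(x)}\,dy=1+O(h^2L^2).\qedhere
\end{equation*}
\end{proof}

\subsection{The contribution of a single well}
For a connection form $a$ on $B(y,2L)$, let $Z_y^g(a)$ and $Z_y^0(a)$ be the Dirichlet heat traces of $D_a^2+\eps^2|x|^2$ on this ball, for the curved and the Euclidean metric respectively.

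\begin{lem}
\label{lem:metric}
We have $|Z_y^g(0)-Z_y^0(0)|\leq Ch^2L^6$. If $\|a\|_{L^4}$ is sufficiently small, then
\begin{equation*}
Z_y^g(a)-Z_y^g(0)=Z_y^0(a)-Z_y^0(0)+O\big(h^2L^6\|a\|_{L^4}^2\big).
\end{equation*}
\end{lem}
\begin{proof}
By Cauchy's estimates, the map of Lemma \ref{lem:holo} has Lipschitz constant $CL^4$ on $\|p\|_T\leq1/8$. By \eqref{eq:metric}, the holomorphic function $Z_y^g(\theta a)-Z_y^0(\theta a)$ is therefore bounded by $Ch^2L^6$ for $|\theta|\leq c/\|a\|_{L^4}$. Its derivative at $0$ vanishes by Lemma \ref{lem:linear}, so Schwarz's lemma applies.
\end{proof}

This comparison with flat space is available only for small fields. For an arbitrary field we instead repeat the index argument on $M$ itself.

\begin{prp}
\label{prp:allwells}
For every $y\in M$ we have $R^y\geq-Ch^2L^6+\negl$.
\end{prp}
\begin{proof}
We first construct a graded Bott bundle $\cW=\cW^+\oplus\cW^-$. Let $\cW^+=M\times\Sigma^+$. Let $\cW^-$ be obtained by gluing $B(y,4L)\times\Sigma^-$ to $(M\setminus\{y\})\times\Sigma^+$ by the unitary map $\tau(x/|x|)$. Then $\tau(x/|x|)$ extends to an odd hermitian involution $u$ of $\cW$ over $M\setminus\{y\}$, constant in the outer trivialization.

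Put $\Phi=\eps\varphi(d(\cdot,y))u$, where $\varphi$ is smooth, $0\leq\varphi'\leq1$, $\varphi(s)=s$ for $s\leq2L$, and $\varphi$ is constant for $s\geq3L$. On $\cW$ we interpolate, over $2L\leq|x|\leq3L$, between the inner and the outer trivial connection. The resulting curvature is $O(L^{-2})$ and is supported in this annulus, so its $L^2$-norm is bounded. Moreover, $|\nabla\Phi|\leq C\eps$.

Let $D_A^{\cW}$ be the Dirac operator on $S\otimes E\otimes\cW$, and put $\cD=D_A^{\cW}+\gamma\otimes\Phi$. This operator is odd for $\gamma\otimes\tau$. Since $\cW^+-\cW^-$ is the Bott class supported in a ball, its Chern character is $\pm$ the generator of top degree. By the Atiyah--Singer theorem, $\cD$ has index $\pm r$. With $\beta^\mu=-i\gamma\gamma^\mu$ and $\gamma^\mu$ Clifford multiplication by $dx^\mu$, we have
\begin{equation*}
\cD^2=(D_A^{\cW})^2+\Phi^2+\sum_\mu\beta^\mu\otimes\nabla_\mu\Phi.
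\end{equation*}
Thus $\cD^2\geq K^2-C\eps$ on sections supported outside $B(y,L)$. Lemma \ref{lem:clr}, applied to $E\otimes\cW$, gives $\Tr(1+\cD^2)^{-5}\leq C(\vol M+\|F\|^2)$.

We may therefore apply Lemma \ref{lem:local}(2) on each eigenbundle of $\gamma\otimes\tau$. Up to a negligible error, this replaces $\cD^2$ in the McKean--Singer formula by its Dirichlet realization on $B(y,2L)$. On that ball
\begin{equation*}
\cD^2=(D_A^2+V_y)\otimes1+\eps\sum_\mu\beta^\mu\otimes\tau_\mu,\qquad\|\beta^\mu\|\leq\lambda:=1+Ch^2L^2.
\end{equation*}
Lemma \ref{lem:holder} and min-max give $r\leq4\sinh^4(\lambda\eps)\Tr e^{-(D_A^2+V_y)}+\negl$. Hence
\begin{equation*}
\Tr e^{-(D_A^2+V_y)}\geq\frac r{4\sinh^4\eps}-Ch^2L^6+\negl.
\end{equation*}
On the other hand, Lemmas \ref{lem:local}(2) and \ref{lem:metric} give $r\Tr e^{-(\Dslash^2+V_y)}\leq Z_y^0(0)+Ch^2L^6+\negl$. Finally, $Z_y^0(0)\leq Z(0)=r/(4\sinh^4\eps)$.
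\end{proof}

Now fix a smooth $\mathfrak{u}(E)$-valued two-form $\omega$. With $w_0$ and $m$ as in Proposition \ref{prp:Q}, we put
\begin{gather*}
e_y=\int_{B(y,4L)}|F|^2,\qquad n_y=\int_{B(y,4L)}\big(|F|^2+|\omega|^2+h^{-2}|\nabla_A\omega|^2\big),\\
I_y=\int_{B(y,3L)}w_0e^{-m\,d(x,y)^2}\big(2\langle F,\omega\rangle-|\omega|^2\big)\,dx.
\end{gather*}

\begin{prp}
\label{prp:goodwells}
If $e_y\leq h$, then $R^y\geq I_y-CK^{-16}n_y+\negl$. If in addition $\omega=F$, then also $R^y\leq I_y+CK^{-16}n_y+\negl$.
\end{prp}
\begin{proof}
Norms in this proof are taken over $\Omega=B(y,4L)$. Choose the gauge of Theorem \ref{thm:uhl} on $\Omega$, so that $\|a\|_{L^4}\leq C\sqrt{e_y}$. Let $\bar F$ and $\bar\omega$ be the Euclidean means of $F$ and $\omega$ over $\Omega$ in this gauge. Let $\zeta$ be a cut-off function supported in $\Omega$, equal to $1$ on $B(y,3L)$, with $|d\zeta|\leq C/L$. Define
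\begin{equation*}
\tilde a=b_{\bar F}+\zeta(a-b_{\bar F})\in\mathcal V.
\end{equation*}
Since $|\bar F|\leq CL^{-2}\sqrt{e_y}$, the bounds \eqref{eq:tn} give $\tn{\tilde a}\leq C\sqrt{e_y}$. We also have $\|d\tilde a\|\leq C\sqrt{e_y}$.

We apply, in this order, Lemma \ref{lem:local}(2) on $M$, Lemma \ref{lem:metric}, Lemma \ref{lem:local}(2) on $\R^4$, and Proposition \ref{prp:Q}. On $\R^4$ the required bound $\Tr(1+H)^{-5}\leq C\eps^{-4}$ holds because $\tn{\tilde a}$ is small. The result is
\begin{equation}
\label{eq:RQ}
R^y=Q(\tilde a)+O\big(h^2L^6e_y+L^4e_y^{3/2}\big)+\negl=Q(\tilde a)+O(K^{-16}e_y)+\negl,
\end{equation}
where we used $L^4h^{1/2}=K^{-16}$. Completing the square by means of \eqref{eq:Qab}, we find
\begin{equation}
\label{eq:square}
Q(\tilde a)=Q(\tilde a-b_{\bar\omega})+\int_{\R^4}w\,\big(2\langle d\tilde a,\bar\omega\rangle-|\bar\omega|^2\big).
\end{equation}

We claim that the last integral equals $I_y+O(h^{1/2}n_y)$. The region $|x|>3L$ contributes $O(K^{-\ell}n_y)$ for every $\ell$, because $mL^2\geq K^2/2$. For $|x|\leq3L$ we have $d\tilde a=F-a\wedge a$, and $\|a\wedge a\|\leq Ce_y\leq Ch^{1/2}n_y^{1/2}$. Passing from the Euclidean to the curved metric costs $O(h^2L^2n_y)$. It remains to replace $\bar\omega$ by $\omega$. The Kato and Sobolev inequalities give $\|\omega\|_{L^4}\leq C(\|\nabla_A\omega\|+L^{-1}\|\omega\|)$. Poincar\'e's inequality then gives
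\begin{equation}
\label{eq:poincare}
\|\omega-\bar\omega\|\leq CL\big(\|\nabla_A\omega\|+\|a\|_{L^4}\|\omega\|_{L^4}+h^2L\|\omega\|\big)\leq C\big(hL+h^{1/2}\big)n_y^{1/2}\leq C'h^{1/2}n_y^{1/2}.
\end{equation}
This proves the claim. Since $Q\geq0$, the lower bound follows from \eqref{eq:RQ} and \eqref{eq:square}.

If $\omega=F$, then $\tilde a-b_{\bar\omega}=\zeta(a-b_{\bar F})$. The form $a-b_{\bar F}$ is coclosed and has zero normal component on $\partial\Omega$. By Proposition \ref{prp:Q}, the last part of Theorem \ref{thm:uhl} and \eqref{eq:poincare},
\begin{equation*}
Q(\tilde a-b_{\bar\omega})\leq CL^4\|da-\bar F\|^2\leq CL^4\big(\|F-\bar F\|^2+e_y^2\big)\leq CL^4h\,n_y.
\end{equation*}
This gives the upper bound.
\end{proof}

\subsection{Spectral action}
\label{ssct:action}
We can now assemble the wells into our main result.

\begin{thm}
\label{thm:main}
Let $M$ be a compact Riemannian spin four-manifold, let $r\geq1$, and let $f$ be as in \eqref{eq:f}. There is a constant $C$ such that the following hold for every hermitian bundle $E$ of rank $r$, every smooth unitary connection $A$ on $E$, and every $\Lambda>0$.
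\begin{enumerate}
\item For every smooth $\mathfrak{u}(E)$-valued two-form $\omega$,
\begin{equation*}
S_\Lambda(A)\geq\frac{f(0)}{24\pi^2}\big(2(F_A,\omega)-\|\omega\|^2\big)-C\Lambda^{-1/20}\big(1+\|F_A\|^2\big)\big(1+\|\omega\|_A^2\big).
\end{equation*}
In particular, $S_\Lambda(A)\geq-C\Lambda^{-1/20}(1+\|F_A\|^2)$.
\item We have
\begin{equation*}
\Big|S_\Lambda(A)-\frac{f(0)}{24\pi^2}\|F_A\|^2\Big|\leq C\Lambda^{-1/20}\big(1+\|F_A\|^2\big)\big(1+\|F_A\|_A^2\big).
\end{equation*}
\end{enumerate}
\end{thm}
\begin{proof}
It suffices to prove both statements for $R_t(A)$ and all $t>0$, with $f(0)$ replaced by $1$ and $\Lambda^{-1/20}$ by $t^{1/40}$. The theorem then follows by setting $t=s/\Lambda^2$ and integrating against the positive measure $\nu$.

For $t\geq t_0$, Lemma \ref{lem:clr} at $t_0$ gives $|R_t(A)|\leq C(1+\|F\|^2)$. Since $2(F,\omega)-\|\omega\|^2\leq\|F\|^2$, both statements hold in this range. So let $t<t_0$, and note that $t^{1/40}=K^{-10}$.

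Fubini's theorem, together with $\eps L=K$ and the values of $w_0$ and $m$, gives
\begin{gather}
\frac{\eps^4}{\pi^2}\int_MI_y\,dy=\frac{2(F,\omega)-\|\omega\|^2}{24\pi^2}+O\big(\eps^2(\|F\|^2+\|\omega\|^2)\big),\label{eq:intI}\\
\eps^4\int_Me_y\,dy\leq CK^4\|F\|^2,\qquad\eps^4\int_Mn_y\,dy\leq CK^4\big(\|F\|^2+\|\omega\|_A^2\big).\label{eq:intn}
\end{gather}
In the original metric, $B(y,4L)$ has radius $4hL$. The H\"older, Kato and Sobolev inequalities for that metric therefore give
\begin{equation}
\label{eq:mass}
\|\omega\|_{L^2(B(y,4L))}\leq ChL\|\omega\|_A.
\end{equation}

(1) If $e_y\leq h$, we use Proposition \ref{prp:goodwells}. If $e_y>h$, then Proposition \ref{prp:allwells} and \eqref{eq:mass} give
\begin{equation*}
R^y\geq-ChL^6e_y+\negl,\qquad I_y\leq Ce_y^{1/2}hL\|\omega\|_A\leq Ch^{1/2}L\,e_y\|\omega\|_A.
\end{equation*}
Here $hL^6=K^{-74}$ and $h^{1/2}L=K^{-79}$. So for every $y\in M$,
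\begin{equation*}
R^y\geq I_y-CK^{-16}\big(n_y+e_y\|\omega\|_A\big)+\negl.
\end{equation*}
Integrating over $y$ and using Proposition \ref{prp:average}, \eqref{eq:intI} and \eqref{eq:intn}, we obtain (1).

(2) Take $\omega=F$. If $e_y\leq h$ for all $y$, we integrate the two bounds of Proposition \ref{prp:goodwells} in the same way. If $e_y>h$ for some $y$, then \eqref{eq:mass} gives $1\leq ChL^2\|F\|_A^2=CK^{-158}\|F\|_A^2$. The first bound of Proposition \ref{prp:average} then yields
\begin{equation*}
|R_t(A)|+\|F\|^2\leq CK^8\big(1+\|F\|^2\big)\leq C'K^{-150}\big(1+\|F\|^2\big)\|F\|_A^2,
\end{equation*}
which implies (2).
\end{proof}

\begin{rmk}
Part (2) contains \eqref{eq:classical}. The test form in part (1) cannot be avoided: there is no $c>0$ for which $R_t(A)\geq c\|F_A\|^2-o(1)(1+\|F_A\|^2)$ holds uniformly in $A$ as $t\to0$. Indeed, on a trivial bundle consider $a_n=n^{-1}\varphi\sin(nx^1)X\,dx^2$, where $\varphi$ is a bump function in a chart and $0\neq X\in\mathfrak{u}(r)$. The energies of $a_n$ tend to a positive limit. But $a_n\to0$ uniformly, so $R_t(a_n)\to0$ for each fixed $t$.
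\end{rmk}

To state the variational consequences, we recall the notion of convergence that is natural in four dimensions.

\begin{dfn}
Let $A_n$ be smooth unitary connections on hermitian bundles $E_n$ of rank $r$. We say that $A_n$ \emph{converges weakly} to $A_\infty=(a^i)_i$ if the energies are bounded and the following holds. There are countably many small open balls $U_i$, covering all but finitely many points of $M$, and unitary trivializations of $E_n|_{U_i}$ in which the connection forms $a_n^i$ converge weakly in $W^{1,2}(U_i)$ to $a^i$.
\end{dfn}

By Rellich's theorem, the curvatures then converge weakly in $L^2(U_i)$. The transition functions are bounded in $W^{1,4}$, so a subsequence of them converges almost everywhere. Hence the functions $|F_{a^i}|$ agree on overlaps, and $\|F_{A_\infty}\|^2$ is well defined. Every sequence of bounded energy has a weakly convergent subsequence. This follows from Theorem \ref{thm:uhl}, applied away from the finitely many points where energy concentrates (\textit{cf}.\ \cite{Sedlacek}).

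\begin{thm}
\label{thm:gamma}
The gauge part of the spectral action $\Gamma$-converges to the Yang--Mills action in the following sense. Let $\Lambda_n\to\infty$.
\begin{enumerate}
\item If $A_n$ converges weakly to $A_\infty$, then
\begin{equation*}
\liminf_{n\to\infty}S_{\Lambda_n}(A_n)\geq\frac{f(0)}{24\pi^2}\|F_{A_\infty}\|^2.
\end{equation*}
\item For every $W^{1,2}$-connection $A$ on $E$, or on a principal bundle to which $E$ is associated, there are smooth connections $A_n\to A$ in $W^{1,2}$ on the same bundle with
\begin{equation*}
\lim_{n\to\infty}S_{\Lambda_n}(A_n)=\frac{f(0)}{24\pi^2}\|F_A\|^2.
\end{equation*}
\end{enumerate}
\end{thm}
\begin{proof}
(1) The open sets $O_i=U_i\setminus\bigcup_{j<i}\overline{U_j}$ are disjoint and cover $M$ up to a null set. Choose smooth $\mathfrak{u}(r)$-valued two-forms $\omega^i$ with compact support in $O_i$, only finitely many of them non-zero. Through the trivializations they define two-forms $\omega_n$ with values in $\mathfrak{u}(E_n)$. The norms $\|\omega_n\|_{A_n}$ are bounded, because the $a_n^i$ are bounded in $L^2$. Theorem \ref{thm:main}(1) and the weak convergence of the curvatures give
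\begin{equation*}
\liminf_{n\to\infty}S_{\Lambda_n}(A_n)\geq\frac{f(0)}{24\pi^2}\sum_i\int_{O_i}\big(2\langle F_{a^i},\omega^i\rangle-|\omega^i|^2\big).
\end{equation*}
Now take the supremum over the $\omega^i$.

(2) Approximate $A$ in $W^{1,2}$ by smooth connections $A_n$, so slowly that $\|F_{A_n}\|_{A_n}\leq\Lambda_n^{1/80}$ for large $n$. The energy is continuous in $W^{1,2}$, so Theorem \ref{thm:main}(2) applies.
\end{proof}

As an application, we return to the spectral triple of \cite{BvS} associated with a principal $PSU(N)$-bundle $P$.

\begin{cor}
\label{cor:min}
Let $\mathcal K$ be a closed ball of any positive radius in the affine space of $W^{1,2}$-connections on $P$, and let $\mu_\Lambda$ be the infimum of $S_\Lambda$ over the smooth connections in $\mathcal K$. Then
\begin{equation*}
\lim_{\Lambda\to\infty}\mu_\Lambda=\frac{f(0)}{24\pi^2}\min_{A\in\mathcal K}\|F_A\|^2.
\end{equation*}
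Suppose that $\Lambda_n\to\infty$ and that $A_n\in\mathcal K$ are smooth with $S_{\Lambda_n}(A_n)-\mu_{\Lambda_n}\to0$. Then a subsequence converges weakly in $W^{1,2}$ to a minimizer of the Yang--Mills action on $\mathcal K$. If $\mathcal K$ contains an (anti-)self-dual connection, then this limit is (anti-)self-dual.
\end{cor}
\begin{proof}
The set $\mathcal K$ is weakly compact and the energy is bounded on it, so the $\mu_\Lambda$ are finite by Theorem \ref{thm:main}(1). Smooth connections are dense in $\mathcal K$. By \eqref{eq:classical}, $\limsup\mu_\Lambda$ is therefore at most $\frac{f(0)}{24\pi^2}\inf_{\mathcal K}\|F\|^2$. Theorem \ref{thm:gamma}(1), applied to weakly convergent subsequences of almost minimizers, gives the opposite inequality for $\liminf\mu_\Lambda$. It also shows that their limits are minimizers.

By Chern--Weil theory and density, $\|F^+\|^2-\|F^-\|^2$ is constant on the $W^{1,2}$-connections on $P$. So if $F^+$ or $F^-$ vanishes for one element of $\mathcal K$, then it vanishes for every minimizer.
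\end{proof}

\section{Conclusions and outlook}
We have shown that the Yang--Mills action is the limit of the spectral action not only for each connection separately, but also in the variational sense. This holds on every compact spin four-manifold and for every bundle. Where the energy is small, the Yang--Mills term comes from the second variation of the heat trace in a harmonic well. Where the energy concentrates, the index of the Bott--Dirac operator prevents a negative contribution. The exponent $1/20$ has not been optimized.

Our method leaves three questions open. First, positivity of $\nu$ is used in passing from the heat trace to $S_\Lambda$, and we do not know whether Theorem \ref{thm:main}(1) holds for other non-negative cut-off functions. Second, the error in that estimate grows with the energy. In flat space there is no error at all, by Corollary \ref{cor:para}, and it would be interesting to have a lower bound on curved manifolds that is independent of the energy.

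The third question concerns the topological spectral action of \cite{BvS}, which is $f(0)$ times the index of $D_A$. The Yang--Mills term satisfies the topological bound
\begin{equation*}
\frac1{24\pi^2}\|F_A\|^2\geq\frac23\,\big|\operatorname{Index}D_A-r\operatorname{Index}\Dslash\big|.
\end{equation*}
Theorem \ref{thm:gamma} shows that bubbles make a non-negative contribution to the spectral action, but not that they contribute the amount suggested by this bound. A refinement of Theorem \ref{thm:para} that includes the instanton number would be the natural way to prove this. It would also be the main step towards replacing the ball in Corollary \ref{cor:min} by a sublevel set of the energy.

\end{document}
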